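\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}[2]{G_{#1,#2}(\C)}
\newcommand{\dd}{i\,\partial\overline{\partial}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Tian's invariant of the Grassmann manifold]
{A short computation of Tian's invariant of the Grassmann manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract. ---}
We give an elementary proof of Grivaux's theorem
$\alpha(\G{p}{q})=1/(p+q)$. Averaging over the vectors of a basis, one
at a time, reduces the problem to a projective space. The same step,
applied to the dual space, reduces it to $\P^{1}(\C)$. The resulting
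estimate has an explicit constant.

\medskip
\textsc{R\'esum\'e. ---}
Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Grivaux
$\alpha(\G{p}{q})=1/(p+q)$. En prenant la moyenne sur les vecteurs
d'une base, l'un apr\`es l'autre, on se ram\`ene \`a un espace
projectif, puis, par dualit\'e, \`a $\P^{1}(\C)$. L'estimation obtenue
comporte une constante explicite.
\end{quote}

\section{Introduction}

Let $(M,\omega)$ be a compact K\"ahler manifold, and let $\mu$ be its
volume measure, normalized to have mass one. A smooth real function
$\varphi$ is \textit{admissible} when $\omega+\dd\varphi>0$. We write
$\alpha(\omega)$ for the supremum of the numbers $\alpha>0$ such that
the integrals $\int_{M}e^{-\alpha\varphi}\,d\mu$ remain bounded as
$\varphi$ ranges over the admissible functions with $\max\varphi\geq0$.
Replacing $\omega$ by a K\"ahler form $\omega+\dd h$ shifts the
admissible functions by the bounded function $-h$, so $\alpha(\omega)$
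depends only on the class of $\omega$. Moreover
$\alpha(k\omega)=\alpha(\omega)/k$ for $k>0$.

When $\omega/2\pi$ represents the first Chern class, $\alpha(\omega)$
is \textit{Tian's invariant} $\alpha(M)$. It was introduced in
\cite{Ti}, where the inequality $\alpha(M)>m/(m+1)$, with $m=\dim M$,
is shown to imply the existence of an Einstein--K\"ahler metric. Its
value on $\P^{m}(\C)$ is $1/(m+1)$.

Grivaux \cite{Gr} computed the invariant of the manifold $\G{p}{q}$ of
$p$-planes in $\C^{p+q}$. He first shows, by a Sobolev compactness
argument, that admissible functions may be normalized on a finite set.
He then sweeps out each chart by copies of $(\P^{1}(\C))^{p}$ and
combines a product formula with weighted estimates of the volume
element.

A second proof goes through algebraic geometry. Hwang showed that a
divisor of degree $k$ on $\G{p}{q}$ has log canonical threshold at
least $1/k$ (\cite{Hw1}; see \cite{Hw2} and \cite{Sm} for other
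homogeneous spaces, where a product theorem for thresholds is used).
To pass from divisors to admissible functions one needs Demailly's
theorem \cite[Appendix A]{CS}, which identifies Tian's invariant with
the global log canonical threshold and rests on $L^{2}$ methods.

Our purpose is to give a direct proof of Grivaux's result.

\begin{theorem}\label{main}
For all $p,q\geq1$, one has $\alpha(\G{p}{q})=1/(p+q)$.
\end{theorem}

The only analytic tools are Green's formula on the Riemann sphere,
Jensen's inequality, and the theorems of Fubini and Fatou. We need
neither a compactness theorem, nor $L^{2}$ estimates, nor the
expression of the volume element of $\G{p}{q}$, and the case of
$\P^{m}(\C)$ is not assumed. For the standard metric and $0<\alpha<1$,
we obtain the explicit inequality
\begin{equation}\label{explicit}
\int_{\G{p}{q}}e^{-\alpha(\varphi-\max\varphi)}\,d\mu
\leq\frac{1}{(1-\alpha)^{pq}}
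\qquad\text{for every admissible }\varphi.
\end{equation}

Several ingredients come from earlier work. The use of Jensen's
inequality on a logarithmic potential is classical (\cite{BM}; see
\cite{Be} for Tian's invariant of a Riemann surface). Integrating one
variable at a time is how Grivaux treats products \cite[\S3.2]{Gr}, and
he also uses duality, in order to assume $p\leq q$. The propagation of
a bound along chains of subvarieties appears, for thresholds, in
\cite{Hw2} and \cite{Sm}. The invariant measure is described by random
vectors in the usual way. What we add is the inequality of
Proposition~\ref{exchange} and the remark that it can be applied twice,
with a duality in between.

Section~\ref{sec2} collects the facts that we need about the metric and
the measure of $\G{p}{q}$. In Section~\ref{sec3} we treat $\P^{1}(\C)$,
prove the averaging inequality, and deduce the two bounds.

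\section{Elementary properties of the Grassmann manifold}\label{sec2}

Put $n=p+q$. An $n\times p$ matrix $P$ of rank $p$ defines the point
$[P]$ of $\G{p}{q}$ spanned by its columns, and we write
$P^{*}=\tp{\overline{P}}$. A chart is obtained by requiring $p$ given
rows of $P$ to form the identity matrix $I_{p}$. The other rows form
the $q\times p$ coordinate matrix $Z$.

Let $S$ be the tautological bundle. For a local holomorphic frame $P$
of $S$, the function $\det(P^{*}P)$ is the squared norm of the induced
frame of $\det S$. Hence
$$\omega_{p,q}=\dd\log\det(P^{*}P)$$
is a global form, the curvature of $\det S^{*}$. It is invariant under
the transitive action of $U(n)$. It is positive because, in a chart,
its potential is $\log\det(I_{p}+Z^{*}Z)=\Tr(Z^{*}Z)+O(|Z|^{4})$.
On $\G{1}{q}=\P^{q}(\C)$ it is the Fubini--Study form. Admissibility
will always refer to these forms.

The tangent bundle is $S^{*}\otimes Q$, where $Q=\C^{n}/S$. Since
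$\det Q\simeq\det S^{*}$, its determinant is
$(\det S^{*})^{q}\otimes(\det Q)^{p}\simeq(\det S^{*})^{p+q}$. So
$(p+q)\,\omega_{p,q}/2\pi$ represents the first Chern class, and
\begin{equation}\label{scale}
\alpha(\G{p}{q})=\frac{\alpha(\omega_{p,q})}{p+q}.
\end{equation}

The normalized volume $\mu_{p,q}$ is the \textit{only} $U(n)$-invariant
probability measure on $\G{p}{q}$. Indeed, the integral of a continuous
function $f$ against any such measure equals the Haar average
$\int_{U(n)}f(gx)\,dg$, which does not depend on $x$.

\begin{lemma}\label{dual}
There is a holomorphic isometry from $\G{p}{q}$ onto $\G{q}{p}$.
\end{lemma}

\begin{proof}
Send a plane to its annihilator for the bilinear form $\tp{u}\,v$. Up
to a permutation of the rows, this bijection reads in each chart
$$\begin{bmatrix}I_{p}\\ Z\end{bmatrix}\longmapsto
\begin{bmatrix}-\tp{Z}\\ I_{q}\end{bmatrix}.$$
It is therefore biholomorphic. It preserves the potentials, because
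$\det(I_{p}+Z^{*}Z)=\det(I_{q}+ZZ^{*})=\det(I_{q}+\overline{Z}\,\tp{Z})$.
\end{proof}

\begin{lemma}\label{imbed}
Let $W\subset\C^{n}$ be a subspace of dimension $p-1$, and identify
$\P(W^{\perp})$ with $\G{1}{q}$ by an orthonormal basis of $W^{\perp}$.
The holomorphic imbedding
$$j_{W}:\P(W^{\perp})\to\G{p}{q},\qquad j_{W}(\ell)=W\oplus\ell,$$
satisfies $j_{W}^{*}\,\omega_{p,q}=\omega_{1,q}$. In particular
$\varphi\circ j_{W}$ is admissible whenever $\varphi$ is.
\end{lemma}

\begin{proof}
If the columns of $P$ are a fixed orthonormal basis of $W$ followed by
a vector $v\in W^{\perp}$, then $\det(P^{*}P)=|v|^{2}$.
\end{proof}

\section{Estimates for Tian's invariant}\label{sec3}

For $\alpha>0$, we set
$$C_{p,q}(\alpha)=\sup_{\varphi\ \mathrm{admissible}}\
\int_{\G{p}{q}}e^{-\alpha(\varphi-\max\varphi)}\,d\mu_{p,q}
\ \in[1,+\infty].$$
Thus $\alpha(\omega_{p,q})$ is the supremum of the $\alpha$ for which
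$C_{p,q}(\alpha)$ is finite. By Lemma~\ref{dual},
$C_{p,q}(\alpha)=C_{q,p}(\alpha)$.

\subsection{Tian's invariant on $\P^{1}(\C)$}

\begin{lemma}\label{line}
If $0<\alpha<1$, then $C_{1,1}(\alpha)\leq1/(1-\alpha)$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{1,1}$ and $\mu=\mu_{1,1}=\omega/2\pi$. For
$x=[u]$ and $y=[v]$, put
$$\rho(x,y)=\frac{|\det(u,v)|^{2}}{|u|^{2}\,|v|^{2}}\in[0,1].$$
This function is symmetric and $U(2)$-invariant. Take $x=[1:0]$ and
$y=[1:z]$. Then $\rho=|z|^{2}/(1+|z|^{2})$, and
$d\mu=d\rho\,d\theta/2\pi$ with $\theta=\arg z$. By invariance, it
follows that for every $x$ the function $\rho(x,\cdot)$ is uniformly
distributed on $[0,1]$ under $\mu$, and that
$$\dd\log\rho(x,\cdot)=2\pi\delta_{x}-\omega$$
in the sense of distributions.

Let $\varphi$ be admissible, so that $\nu=(\omega+\dd\varphi)/2\pi$ is
a probability measure. Testing the last identity against $\varphi$
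gives Green's formula
$$\varphi(x)=c+\int\log\rho(x,y)\,d\nu(y),
\qquad c=\int\varphi\,d\mu-\int_{0}^{1}\log t\,dt.$$
As $\rho\leq1$, we have $\max\varphi\leq c$. Jensen's inequality now
yields
$$e^{-\alpha(\varphi(x)-\max\varphi)}\leq e^{-\alpha(\varphi(x)-c)}
\leq\int\rho(x,y)^{-\alpha}\,d\nu(y).$$
The integral of the right-hand side with respect to $d\mu(x)$ is
$\int_{0}^{1}t^{-\alpha}\,dt=1/(1-\alpha)$.
\end{proof}

\subsection{Averaging over the vectors of a basis}

\begin{proposition}\label{exchange}
For all $p,q\geq1$ and $\alpha>0$, one has
$C_{p,q}(\alpha)\leq C_{1,q}(\alpha)^{p}$.
\end{proposition}

\begin{proof}
We may suppose that $C=C_{1,q}(\alpha)$ is finite. Let $\varphi$ be
admissible on $\G{p}{q}$, and let $\sigma$ be the uniform probability
measure on the unit sphere $\Sigma$ of $\C^{n}$. Define $F$ on
$\Sigma^{p}$ by
$$F(v_{1},\dots,v_{p})=e^{-\alpha\varphi([v_{1},\dots,v_{p}])}$$
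when the vectors are linearly independent, and by $F=+\infty$
otherwise. We claim that, for every $k$ and every
$(v_{1},\dots,v_{p})\in\Sigma^{p}$,
\begin{equation}\label{step}
\int_{\Sigma}F(v_{1},\dots,v_{k-1},v,v_{k+1},\dots,v_{p})\,d\sigma(v)
\leq C\,F(v_{1},\dots,v_{p}).
\end{equation}

Only the case of independent vectors needs a proof. Let $W$ be the span
of the $v_{j}$ with $j\neq k$. The function $\psi=\varphi\circ j_{W}$
is admissible on $\P(W^{\perp})$ by Lemma~\ref{imbed}. For $v$ outside
the null set $\Sigma\cap W$, let $\ell(v)$ be the line spanned by the
orthogonal projection of $v$ on $W^{\perp}$. The integrand in
\eqref{step} is then $e^{-\alpha\psi(\ell(v))}$. The image of $\sigma$
under $\ell$ is invariant under the unitary group of $W^{\perp}$, so it
is $\mu_{1,q}$. The left-hand side of \eqref{step} is therefore
$$\int_{\P(W^{\perp})}e^{-\alpha\psi}\,d\mu_{1,q}
\leq C\,e^{-\alpha\max\psi}\leq C\,e^{-\alpha\psi(\ell(v_{k}))}
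=C\,F(v_{1},\dots,v_{p}),$$
which proves the claim.

Almost every element of $\Sigma^{p}$ spans a $p$-plane. The image of
$\sigma^{\otimes p}$ under the span map is $U(n)$-invariant, so it is
$\mu_{p,q}$. Choose an orthonormal basis $e_{1},\dots,e_{p}$ of a plane
at which $\varphi$ is maximal. Integrating in $v_{p},\dots,v_{1}$
successively, and using \eqref{step} each time to replace $v_{k}$ by
$e_{k}$, we find
$$\int_{\G{p}{q}}e^{-\alpha\varphi}\,d\mu_{p,q}
=\int_{\Sigma^{p}}F\,d\sigma^{\otimes p}
\leq C^{p}\,F(e_{1},\dots,e_{p})=C^{p}\,e^{-\alpha\max\varphi}.
\qedhere$$
\end{proof}

\subsection{Tian's invariant on $\G{p}{q}$}

\subsubsection{Lower bound of $\alpha(\omega_{p,q})$}

Let $0<\alpha<1$. We apply Proposition~\ref{exchange} to $\G{p}{q}$,
then duality, then Proposition~\ref{exchange} to $\G{q}{1}$, and
finally Lemma~\ref{line}:
$$C_{p,q}(\alpha)\leq C_{1,q}(\alpha)^{p}=C_{q,1}(\alpha)^{p}
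\leq C_{1,1}(\alpha)^{pq}\leq(1-\alpha)^{-pq}.$$
This is \eqref{explicit}, and it shows that $\alpha(\omega_{p,q})\geq1$.

\subsubsection{Upper bound of $\alpha(\omega_{p,q})$}

As is customary, we test the inequality on the potentials of a family
of automorphisms. For $\varepsilon>0$, let
$A_{\varepsilon}=\mathrm{diag}(I_{p},\varepsilon I_{q})$ and
$$\varphi_{\varepsilon}([P])=
\log\frac{\det\bigl((A_{\varepsilon}P)^{*}A_{\varepsilon}P\bigr)}
{\det(P^{*}P)}.$$
The form $\omega_{p,q}+\dd\varphi_{\varepsilon}$ is the pull-back of
$\omega_{p,q}$ by the automorphism $[P]\mapsto[A_{\varepsilon}P]$, so
$\varphi_{\varepsilon}$ is admissible. It vanishes at the plane
$\C^{p}\times\{0\}$, so $\max\varphi_{\varepsilon}\geq0$. Let $P'$ be
the matrix formed by the first $p$ rows of $P$. Letting $\varepsilon$
tend to $0$, we obtain from Fatou's lemma
$$C_{p,q}(\alpha)\geq\int_{\G{p}{q}}
\biggl(\frac{\det(P^{*}P)}{|\det P'|^{2}}\biggr)^{\alpha}d\mu_{p,q}.$$
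Consider the chart in which the rows $1,\dots,p-1,p+1$ of $P$ form
$I_{p}$. There $\det(P^{*}P)\geq1$, and $\det P'$ is the entry
$z=P_{pp}$, which is one of the coordinates. The measure $\mu_{p,q}$
has a smooth positive density in this chart, and $|z|^{-2\alpha}$ is
not integrable near $z=0$ when $\alpha\geq1$. Hence
$C_{p,q}(\alpha)=+\infty$ for every $\alpha\geq1$.

The two bounds give $\alpha(\omega_{p,q})=1$, and Theorem~\ref{main}
follows from \eqref{scale}.\qed

\end{document}
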